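\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\rev}{\textsc{Rev}}
\newcommand{\srev}{\textsc{SRev}}
\newcommand{\brev}{\textsc{BRev}}
\newcommand{\single}{\textsc{Single}}
\newcommand{\bundle}{\textsc{Bundle}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\EE}{\mathcal{E}}

\title{On Simple Mechanisms for Dependent Items: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a seller with $n$ items and one buyer whose type is generated by a Markov Random Field of maximum weighted degree $\Delta$. Cai and Oikonomou~\cite{CO21} proved that the better of item pricing and grand bundling approximates the optimal revenue within $e^{O(\Delta)}$ for an additive or unit-demand buyer, and within $e^{O(\Delta)}+O(1/\sqrt{n\gamma})$ for an XOS buyer, where $\gamma$ is the spectral gap of the Glauber dynamics. Livanos, Patton and Singla~\cite{LPS24} improved the ratio to $O(1+\Delta)$ for subadditive buyers.

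We give a two-page, self-contained proof that $\rev\le 3\,\srev+(8\Delta+7)\,\brev$ for every subadditive buyer. It needs no duality, no core--tail analysis and no concentration theorem. The main step is a first-passage argument, which shows that the value of the grand bundle with one suitably chosen item removed has a quadratically decaying tail. We also recover the explicit inequalities of Cai and Oikonomou with their constants.
\end{abstract}

\section{Introduction}

Revenue-optimal mechanisms for several items can be very complicated, even with one buyer. When the items are independent, the seller loses only a constant factor by taking the better of two simple options: pricing the items separately, which earns $\srev$, and pricing the grand bundle, which earns $\brev$~\cite{CHK07,BILW14,RW15}. Under arbitrary dependence, no such guarantee exists even for two items~\cite{HN19}.

Cai and Oikonomou~\cite{CO21} interpolated between these extremes using \emph{Markov Random Fields (MRFs)}. They bounded the ratio of the optimal revenue $\rev$ to $\max\{\srev,\brev\}$ in terms of the maximum weighted degree $\Delta$ and, for XOS buyers, the spectral gap $\gamma$. Their proof derives a benchmark by duality and bounds its three terms using a lookahead auction, a prophet inequality and variance estimates.

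The simplest later proof we know is that of Livanos, Patton and Singla~\cite{LPS24}, which also gives a linear dependence on $\Delta$. It splits the items into a core and a tail and conditions on the split. The conditional tail revenues are controlled through an auxiliary crude revenue bound, and the core through bucketing and a further estimate of its large values. \textbf{Our aim is one elementary argument that covers all valuation classes and does without this machinery.}

\subsection{Main Results and Techniques}

\begin{description}
\item[Result I:] For a subadditive buyer whose type is generated by an MRF,
\[
\rev\le 3\,\srev+(8\Delta+7)\,\brev .
\]
\end{description}

The formal statement is Theorem~\ref{thm:main}. The resulting ratio $8\Delta+10$ immediately gives Results~I and~II of~\cite{CO21}, and the inequality implies the additive and subadditive bounds of~\cite{LPS24}. Table~\ref{tab} compares the bounds.

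\paragraph{The argument.} Let $V$ be the value of the grand bundle, and let $W$ be the least value that can remain after one item is removed from it. Scale so that $\brev=1$.
\begin{enumerate}
\item In any mechanism, a type pays at most $2W$ plus twice its payment in one of $n$ fixed single-item menus. Item pricing covers the large single-item payments.
\item Reveal the items in order until their joint value exceeds $y$. If $W>2y$, the unrevealed items must be worth more than $y$ as well. A coupling shows that the revealed items affect our bound on this second event by a factor of only $e^{O(\Delta)}$. Hence $\Pr[W>y]=e^{O(\Delta)}/y^2$.
\item It follows that payments above $H=e^{O(1+\Delta)}$ contribute $O(\srev+\brev)$. Payments up to $H$ contribute at most $\E[\min\{V,H\}]\le 1+\ln H$.
\end{enumerate}

\begin{description}
\item[Result II:] The explicit unit-demand, additive, XOS and high-temperature inequalities of~\cite{CO21} follow, with their original constants.
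\end{description}

This is Theorem~\ref{thm:CO}. In the explicit XOS inequality, the coefficient of $\brev$ depends on $\gamma$ but not on $\Delta$, so it is not a formal consequence of Result~I. We obtain it with one short additional variance estimate, which is our only use of the spectral gap.

\begin{table}[h]
\centering\footnotesize
\begin{tabular}{llll}
\toprule
Buyer & \cite{CO21} & \cite{LPS24} & Here\\
\midrule
Unit-demand & $8e^{12\Delta}S$ & $(44\Delta+14)S$ & $(4\Delta+8)S$\\
Additive & $(2e^{4\Delta}+\sqrt2)S+8(e^{4\Delta}+1)B$ & $(44\Delta+12)S+70(\Delta+1)B$ & $3S+(8\Delta+7)B$\\
XOS & $12e^{12\Delta}S+(28+\frac{16}{\sqrt{n\gamma}})\max\{S,B\}$ & $10S+(348\Delta+110)B$ & $3S+(8\Delta+7)B$\\
Subadditive & none & $10S+(348\Delta+110)B$ & $3S+(8\Delta+7)B$\\
\bottomrule
\end{tabular}
\caption{Upper bounds on $\rev$, with $S=\srev$ and $B=\brev$.}\label{tab}
\end{table}

\subsection{Related Work}

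\paragraph{Simple vs.\ Optimal Auctions.} For independent items, the standard methods are the core--tail decomposition~\cite{LY13,BILW14,RW15} and duality~\cite{CDW16,CZ17}. For a subadditive buyer they give the ratios $338$~\cite{RW15} and $40$~\cite{CZ17}. At $\Delta=0$, our proof gives $5+\ln 22<8.1$. Sharper constants are known for independent additive values, through a duality-free argument of Huang~\cite{Hua26} and the ratio $2.5$ of Giannakopoulos and Hahn~\cite{GH26}.

Several of our steps come from this literature. Setting one item aside is the idea behind the favorite/non-favorite benchmark of~\cite{CDW16,CZ17}. Inequality~\eqref{eq:pointwise} is the one-item case of the price-halving computation in~\cite[Lemma~2.5]{LPS24}, which builds on~\cite{RW15}. Counting only the sales in which one item is affordable is standard, and is done for MRFs in~\cite{CO21}. The bound $1+\ln H$ is an integral form of the bucketing in~\cite{LPS24}.

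\paragraph{MRFs and Tail Inequalities.} Lemma~\ref{lem:cond} is a version of~\cite[Lemmas~1 and~2]{CO21}, and the variance estimate in Section~\ref{sec:CO} is their self-bounding argument. Comparing an MRF with an independent subsample at rate $e^{-O(\Delta)}$ appears in Gao, Gergatsouli, Patton and Singla~\cite{GGPS25}; see also~\cite{LPS24}. The first-passage argument is modeled on Hoffmann-J{\o}rgensen's inequality for sums of independent random variables~\cite{HJ74}. Our contribution is to apply it to $W$, where it replaces both the core and the tail analysis. Every step we borrow is proved below, apart from the textbook Poincar\'e inequality in Section~\ref{sec:CO}.

\section{Preliminaries}

\paragraph{Basic Notation.} The buyer's type $t=(t_1,\dots,t_n)$ is drawn from a distribution $D$ on a finite set $T=T_1\times\dots\times T_n$. Her value for $S\subseteq[n]$ is $v(t,S)$.

\begin{definition}[Valuation Classes]
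The buyer is \emph{subadditive} if $v(t,S)$ depends only on $(t_i)_{i\in S}$, is nondecreasing in $S$, vanishes at $S=\emptyset$, and satisfies $v(t,S\cup S')\le v(t,S)+v(t,S')$. With all numbers nonnegative, this includes \emph{additive} buyers ($v=\sum_{i\in S}t_i$), \emph{unit-demand} buyers ($v=\max_{i\in S}t_i$), and \emph{XOS} buyers ($t_i$ is a vector and $v=\max_\ell\sum_{i\in S}t_i^{(\ell)}$).
\end{definition}

The buyer is subadditive throughout. We write
\[
V_i=v(t,\{i\}),\qquad V=v(t,[n]),\qquad W=\min_{i\in[n]}v(t,[n]\setminus\{i\}).
\]

\paragraph{Mechanisms.} On report $t$, a mechanism charges $p(t)$ and allocates a random set, which contains item $i$ with probability $\pi_i(t)$. Utility is quasi-linear, and $\rev$ is the optimal expected payment over incentive compatible (IC) and individually rational (IR) mechanisms. We may assume $p\ge0$. Otherwise, raise all payments equally until the least is zero; this keeps IC, and IR holds because a free option is available.

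$\srev$ and $\brev$ are the optimal revenues from item prices and from a grand-bundle price, with ties broken in the seller's favor. For XOS buyers, \cite{CO21} defines $\srev$ with the buyer limited to one item. Our proofs are valid with or without this limit.

If $\brev=0$, all values vanish and there is nothing to prove. \emph{We therefore scale values so that $\brev=1$}, which gives
\begin{equation}\label{eq:B}
\Pr[V\ge y]\le 1/y\qquad\text{for all }y>0 .
\end{equation}

A \emph{single-item menu} is a finite set of pairs $(q,\rho)\in[0,1]\times\mathbb{R}_{\ge0}$ that contains $(0,0)$. A buyer with value $x$ picks a pair maximizing $xq-\rho$ and pays $P(x)=\rho$. In particular, $0\le P(x)\le x$.

\begin{fact}[Myerson~\cite{Mye81}; Riley and Zeckhauser~\cite{RZ83}]\label{fact}
For every single-item menu and every finitely supported $X\ge0$, we have $\E[P(X)]\le\max_z z\Pr[X\ge z]$.\footnote{Let $x_1<x_2<\cdots$ be the support, let $(q_l,\rho_l)$ be the pair chosen by $x_l$, and put $q_0=\rho_0=0$. Optimality of the choices makes $q_l$ nondecreasing and gives $\rho_l-\rho_{l-1}\le x_l(q_l-q_{l-1})$. So $\E[P(X)]\le\sum_l(q_l-q_{l-1})\,x_l\Pr[X\ge x_l]$.}
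\end{fact}

\subsection{Markov Random Fields}

\begin{definition}[MRF and Its Parameters~\cite{CO21}]
$D$ is an \emph{MRF} on a hypergraph $([n],E)$ if the probability of each $t\in T$ is proportional to $\exp\big(\sum_i\psi_i(t_i)+\sum_{e\in E}\psi_e(t_e)\big)$ for some real potentials $\psi_i,\psi_e$. Its \emph{maximum weighted degree} and \emph{inverse temperature} are
\[
\Delta=\max_i\max_t\Big|\sum_{e\ni i}\psi_e(t_e)\Big|,\qquad
\beta=\max_i\sum_{j\ne i}\beta_{i,j},\quad\text{where }\ \beta_{i,j}=\max_t\Big|\sum_{e\ni i,j}\psi_e(t_e)\Big| .
\]
The \emph{Glauber dynamics} resamples a uniformly random coordinate from its law given the others. Its \emph{spectral gap} $\gamma>0$ is one minus the second largest eigenvalue of its transition matrix.
\end{definition}

From now on $D$ is an MRF and $k=\lceil e^{4\Delta}\rceil$, so $k\le 2e^{4\Delta}$.

\section{Markov Random Fields: Basic Properties and Tools}

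The goal of this section is a tail bound for $W$. We start with the only property of MRFs that the proof uses.

\begin{lemma}\label{lem:cond}
If $\EE,\EE'$ are events of positive probability determined by $t_{-i}$, then $\Pr[t_i=a\mid\EE]\le k\Pr[t_i=a\mid\EE']$ for all $a\in T_i$.
\end{lemma}

\begin{proof}
Let $h(t)=\sum_{e\ni i}\psi_e(t_e)$. Then
\[
\Pr[t_i=a\mid t_{-i}=c]=\frac{e^{\psi_i(a)+h(a,c)}}{\sum_{b\in T_i}e^{\psi_i(b)+h(b,c)}} .
\]
Replacing $c$ by any $c'$ changes each $h(b,c)$ by at most $2\Delta$, so it changes the fraction by a factor of at most $e^{4\Delta}\le k$. Now average over $c$ given $\EE$ and over $c'$ given $\EE'$.
\end{proof}

Conditioning on some items may change the joint law of the others by a factor exponential in $n$. Even so, the bound~\eqref{eq:B} survives up to a factor $k^2$.

\begin{lemma}\label{lem:couple}
For all $j\in[n]$, $c\in T_1\times\dots\times T_j$ and $y>0$,
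\[
\Pr\big[v(t,\{j+1,\dots,n\})>y\ \big|\ t_{\le j}=c\big]\le k^2/y .
\]
\end{lemma}

\begin{proof}
Draw $t$ from $D$ conditioned on $t_{\le j}=c$. Independently give each item $i>j$ a uniformly random color in $[k]$, and let $S_\ell$ be the set of items of color $\ell$. For a fixed $\ell$, we couple $t$ and the colors with an \emph{unconditioned} sample $s\sim D$ that agrees with $t$ on $S_\ell$.

Draw $s_{\le j}$ from its marginal under $D$, and treat $i=j+1,\dots,n$ in turn. Let $\mu$ and $\nu$ be the laws under $D$ of coordinate $i$, given that the earlier coordinates equal $t_{<i}$ and $s_{<i}$ respectively. By Lemma~\ref{lem:cond}, $\mu\le k\nu$. Using fresh randomness, draw $t_i\sim\mu$ and the color of $i$. If the color is $\ell$, put $s_i=t_i$. Otherwise (so $k>1$), draw $s_i$ from the distribution $(k\nu-\mu)/(k-1)$.

Given all earlier steps, $s_i$ has law $\mu/k+(k\nu-\mu)/k=\nu$, so $s\sim D$. The draws of $t$ and of the colors ignore $s$, so they have the prescribed law. Since $v(t,S_\ell)=v(s,S_\ell)\le v(s,[n])$, inequality~\eqref{eq:B} gives $\Pr[v(t,S_\ell)>y/k]\le k/y$.

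Finally, if $v(t,\{j+1,\dots,n\})>y$, then by subadditivity $v(t,S_\ell)>y/k$ for some $\ell$. A union bound over the $k$ colors finishes the proof.
\end{proof}

\begin{lemma}\label{lem:W}
For all $y>0$, we have $\Pr[W>2y]\le k^2/y^2$.
\end{lemma}

\begin{proof}
On the event $V>y$, let $\tau$ be the least $j$ with $v(t,[j])>y$. If $W>2y$, then $V\ge W>y$, so $\tau$ is defined, and
\[
2y<W\le v(t,[n]\setminus\{\tau\})\le v(t,[\tau-1])+v(t,\{\tau+1,\dots,n\})\le y+v(t,\{\tau+1,\dots,n\}).
\]
So the items after $\tau$ are worth more than $y$. The event $\tau=j$ is determined by $t_{\le j}$. Hence Lemma~\ref{lem:couple} and~\eqref{eq:B} give
\[
\Pr[W>2y]\le\sum_j\Pr[\tau=j]\cdot\frac{k^2}{y}=\Pr[V>y]\cdot\frac{k^2}{y}\le\frac{k^2}{y^2}.\qedhere
\]
\end{proof}

\section{Simple Mechanisms for a Subadditive Buyer}

We first bound the revenue of an arbitrary mechanism by two terms. We then charge one term to $\srev$ and the other to $\brev$.

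\subsection{Benchmark of the Optimal Revenue}

\begin{lemma}\label{lem:bench}
For every IC and IR mechanism, there are single-item menus with payment rules $P_1,\dots,P_n$ such that
\[
\E[p(t)]\le\underbrace{2\sum_{i}\E\big[P_i(V_i)\,\ind[V_i\ge3k]\big]}_{\single}+\underbrace{\E\big[\min\{V,\,2W+6k\}\big]}_{\bundle}.
\]
\end{lemma}

\begin{proof}
Let menu $i$ consist of $(0,0)$ and the pairs $(\pi_i(s),p(s)/2)$ for $s\in T$. Fix a type $t$, put $w=v(t,[n]\setminus\{i\})$, and let $(q,\rho)$ be the pair that value $V_i$ picks from this menu. For every set $S$,
\[
V_i\,\ind[i\in S]\le v(t,S)\le V_i\,\ind[i\in S]+w .
\]
Therefore
\begin{align*}
V_i\pi_i(t)+w-p(t)&\ge V_iq-2\rho &&\text{by IC, or by IR if $(q,\rho)=(0,0)$,}\\
V_iq-\rho&\ge V_i\pi_i(t)-p(t)/2 &&\text{by the choice of $(q,\rho)$.}
\end{align*}
Adding the two lines gives, for every $t$ and every $i$,
\begin{equation}\label{eq:pointwise}
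p(t)\le 2\,v(t,[n]\setminus\{i\})+2P_i(V_i).
\end{equation}
Take the $i$ that attains the minimum defining $W$. Since $P_i(V_i)\le V_i$, we have $P_i(V_i)\le 3k+P_i(V_i)\ind[V_i\ge3k]$, and so
\[
p(t)\le 2W+6k+2\sum_jP_j(V_j)\,\ind[V_j\ge3k].
\]
Also $p(t)\le V$ by IR. Combine these two bounds and take expectations.
\end{proof}

\subsection{Approximating the Benchmark}

\begin{lemma}\label{lem:single}
$\single\le3\,\srev$.
\end{lemma}

\begin{proof}
Let $z_i$ maximize $z\Pr[V_i\ge z]$ over $z\ge3k$, and call the maximum $r_i$. Fact~\ref{fact}, applied to $V_i$ conditioned on $V_i\ge3k$, gives $\E[P_i(V_i)\ind[V_i\ge3k]]\le r_i$. (If that event has probability zero, both sides vanish.) Thus $\single\le2\sum_ir_i$.

Post the prices $z_1,\dots,z_n$, and let $\EE_i$ be the event that $V_j\ge3k$ for some $j\ne i$. Outside $\EE_i$, every item $j\ne i$ adds at most $V_j<z_j$ to any bundle and is not bought. In that case the buyer takes item $i$ whenever $V_i\ge z_i$. By~\eqref{eq:B}, $\Pr[\EE_i]\le1/(3k)$, so Lemma~\ref{lem:cond} gives
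\[
\Pr[V_i\ge z_i\text{ and }\EE_i]\le k\Pr[V_i\ge z_i]\Pr[\EE_i]\le\tfrac13\Pr[V_i\ge z_i].
\]
Hence $\srev\ge\frac23\sum_ir_i$.
\end{proof}

\begin{lemma}\label{lem:bundle}
Suppose $\Pr[W>y]\le A/y^2$ for all $y>0$, and let $H=4A+6k$. Then
\[
\bundle\le 1+\E[\min\{V,H\}]\le 2+\ln H .
\]
\end{lemma}

\begin{proof}
We have $\min\{V,2W+6k\}\le(2W-4A)^++\min\{V,H\}$. By the hypothesis and~\eqref{eq:B},
\[
\E[(2W-4A)^+]\le\int_{4A}^\infty\frac{4A}{y^2}\,dy=1,\qquad
\E[\min\{V,H\}]\le1+\int_1^H\frac{dy}{y}=1+\ln H.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:main}
Let the buyer be subadditive, and let her type be generated by an MRF with maximum weighted degree $\Delta$. With $k=\lceil e^{4\Delta}\rceil$,
\[
\rev\le3\,\srev+\big(2+\ln(16k^2+6k)\big)\brev\le 3\,\srev+(8\Delta+7)\,\brev .
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:W}, we may take $A=4k^2$ in Lemma~\ref{lem:bundle}. Lemmas~\ref{lem:bench}, \ref{lem:single} and~\ref{lem:bundle} then give the first inequality. For the second, $16k^2+6k\le76e^{8\Delta}<e^{8\Delta+5}$.
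\end{proof}

\section{Connection to the Explicit Bounds of Cai and Oikonomou}\label{sec:CO}

Theorem~\ref{thm:main} already implies the approximation ratios of~\cite{CO21}. We now derive their Theorems 1, 2, 4 and 6 exactly as stated there.

\begin{theorem}\label{thm:CO}
Let the buyer's type be generated by an MRF.
\begin{enumerate}
\item[(i)] For a unit-demand buyer, $\rev\le(4\Delta+8)\,\srev\le8e^{12\Delta}\,\srev$.
\item[(ii)] For an additive buyer, $\rev\le(2e^{4\Delta}+\sqrt2)\,\srev+8(e^{4\Delta}+1)\,\brev$.
\item[(iii)] For an XOS buyer, $\rev\le12e^{12\Delta}\,\srev+\big(28+\frac{16}{\sqrt{n\gamma}}\big)\max\{\srev,\brev\}$.
\item[(iv)] Theorem~\ref{thm:main} also holds with $\beta$ in place of $\Delta$. In particular, if $\beta<1$, then
\[
\rev\le3\,\srev+15\,\brev\le12e^{12\beta}\,\srev+\big(28+\tfrac{16}{\sqrt{1-\beta}}\big)\max\{\srev,\brev\}.
\]
\end{enumerate}
\end{theorem}

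\begin{proof}
(i) Here the value of a union is the maximum of the values of its parts. In Lemma~\ref{lem:couple}, some color class must then be worth more than $y$, so the bound improves to $k/y$. In Lemma~\ref{lem:W}, $W>y$ already forces the items after $\tau$ to be worth more than $y$. Hence $\Pr[W>y]\le k/y^2$, and we may take $A=k$ and $H=10k$. Posting the optimal bundle price on every item shows that $\brev\le\srev$. Thus $\rev\le(5+\ln(10k))\,\srev$, and $\ln(10k)\le\ln20+4\Delta<3+4\Delta$.

\medskip
(ii) Compare coefficients with Theorem~\ref{thm:main}.

\medskip
(iii) If $8\Delta\le16/\sqrt{n\gamma}$, this follows from Theorem~\ref{thm:main}. So assume $1/(n\gamma)<\Delta^2/4$. Put
\[
H=16k^2+6k,\qquad L=H\cdot\srev,\qquad C=\{i:V_i<L\},\qquad g=v(t,C),\qquad m=\E[g].
\]
Posting the price $L$ on every item shows that $\Pr[C\ne[n]]\le1/H$. Hence $\E[\min\{V,H\}]\le m+1$, and Lemmas~\ref{lem:W}--\ref{lem:bundle} give $\rev\le3\,\srev+2+m$.

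To bound $m$, we use the Poincar\'e inequality~\cite[Lemma~13.12]{LPW09}. For the Glauber dynamics, it states that $n\gamma\Var[g]\le\sum_i\E\big[\Var[g\mid t_{-i}]\big]$ for every function $g$ of $t$. Since $g_i=v(t,C\setminus\{i\})$ depends only on $t_{-i}$, the $i$-th term is at most $\E[(g-g_i)^2]$. Write $g=\sum_{i\in C}a_i$, where the $a_i\le V_i<L$ are the coefficients of an additive clause attaining $v(t,C)$. Then $0\le g-g_i\le a_i$ for $i\in C$, and $g=g_i$ otherwise. So $\sum_i(g-g_i)^2\le Lg$, and $\Var[g]\le Lm/(n\gamma)$.

If $m\ge8L/(n\gamma)$, Chebyshev's inequality gives $\Pr[V\ge m/2]\ge\Pr[g\ge m/2]\ge1/2$, and then $m\le4$ by~\eqref{eq:B}. In either case,
\[
m\le4+\frac{8L}{n\gamma}\le4+152\,\Delta^2e^{8\Delta}\,\srev\le4+6e^{12\Delta}\,\srev ,
\]
where we used $H\le76e^{8\Delta}$ and $e^{4\Delta}\ge4e^2\Delta^2$. Therefore $\rev\le9e^{12\Delta}\,\srev+6\,\brev$, which implies (iii).

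\medskip
(iv) The potentials enter the proof of Theorem~\ref{thm:main} only through the bound $|h(b,c)-h(b,c')|\le2\Delta$ in Lemma~\ref{lem:cond}. Changing one coordinate $j\ne i$ affects only the hyperedges that contain both $i$ and $j$, so it changes $h$ by at most $2\beta_{i,j}$. Passing from $c$ to $c'$ one coordinate at a time gives the bound $2\beta$. The whole proof therefore applies with $k=\lceil e^{4\beta}\rceil$.
\end{proof}

\end{document}
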